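\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\VC}{\mathrm{VCdim}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{An Elementary Proof of the Optimal VC Dimension\\ of Contrastive Learning with Margin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contrastive learning with margin $\alpha>0$, an embedding of $n$ items in $\R^d$ is learned from triplets, each saying that an anchor is closer to one item than to another by a factor of $1+\alpha$. \citet*{aclm} proved that this problem has VC dimension $O(\max\{n/\alpha^2,n\})$ for every $d$, and that the bound is tight when $\alpha\ge\max(n^{-1/2},d^{-1/2})$. Their upper bound relies on counting sign patterns and on the chaining bound for Rademacher complexity. We give a short proof that needs neither. A large shattered set of triplets would produce a stochastic matrix whose trace exceeds its rank, and no such matrix exists. The other ingredients are a separating hyperplane, the variance of a chi-squared variable, and a count of monomials. The proof gives the explicit bound $425\,n(1+1/\alpha)^2$. We also obtain the matching lower bound from one construction that covers small and large margins together.
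\end{abstract}

\section{Introduction}

Contrastive methods learn a vector representation of data from comparisons. The basic training example is an anchor--positive--negative triplet $(i,j^+,k^-)$, which asks that item $i$ be placed nearer to $j$ than to $k$ \citep{schroff}. How many such examples determine the answers to most future comparisons? When the comparisons hold with a margin, the number turns out not to depend on the dimension of the representation. This paper gives an elementary proof of that fact.

\subsection{Sample Complexity of Contrastive Learning}

We work in the model of \citet{alon24}. The items are $[n]=\{1,\dots,n\}$, an unknown embedding $\phi:[n]\to\R^d$ labels the triplets, and $\|\cdot\|$ is the Euclidean norm. Triplets whose two distances are too close receive no label, so the classifiers are \emph{partial} concepts. As for total concepts, their PAC learnability is governed by the VC dimension \citep{ahhm}.

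\begin{definition}[The class $\cH(n,d,\alpha)$]
For $\alpha>0$ and $\phi:[n]\to\R^d$, let
\[
h_\phi(i,j,k)=\begin{cases}
+1 & \text{if } \|\phi(i)-\phi(k)\|>(1+\alpha)\|\phi(i)-\phi(j)\|,\\
-1 & \text{if } \|\phi(i)-\phi(j)\|>(1+\alpha)\|\phi(i)-\phi(k)\|,\\
\ \star & \text{otherwise.}
\end{cases}
\]
The class $\cH(n,d,\alpha)$ consists of the $h_\phi$ for which $\phi$ has no ties, meaning that $\|\phi(i)-\phi(j)\|\neq\|\phi(i)-\phi(k)\|$ whenever $j\ne k$.
\end{definition}

\paragraph{Dimension and margin.}
Without a margin the VC dimension is $\Theta(\min(nd,n^2))$ \citep{alon24}. With a margin, the Johnson--Lindenstrauss lemma reduces $d$ to $O(\log n/\alpha^2)$, which gives the bound $O(n\log n/\alpha^2)$ for $\alpha\le1$. Alon et al.\ asked whether this can be improved. \citet*{aclm} removed the logarithm and proved a matching lower bound.

\subsection{Our Contribution: The Optimal Bound from Linear Algebra}

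We reprove their theorem in full. The statement is theirs, apart from the explicit constants.

\begin{theorem}[\citealp{aclm}]\label{th:main}
For all $n,d\ge1$ and $\alpha>0$,
\[
\VC(\cH(n,d,\alpha))\le 1700\,\max\{n/\alpha^2,\,n\}.
\]
If $n\ge3$ and $\alpha\ge\max(n^{-1/2},d^{-1/2})$, then also\footnote{The condition $n\ge 3$ is implicit in the original statement. A triplet with a repeated entry cannot receive both labels, so the VC dimension is $0$ for $n\le2$.}
\[
\VC(\cH(n,d,\alpha))\ge \tfrac1{18}\max\{n/\alpha^2,\,n\}.
\]
\end{theorem}

The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Neither proof uses any result from the works we cite.

\paragraph{What becomes simpler.}
The original upper bound has three ingredients. The first is a rounding to the line that satisfies a $\frac12+\Omega(\alpha)$ fraction of the triplets, analyzed by minimizing a trigonometric expression. The second is the $O(n)$ bound on the VC dimension on the line, which \citet{alon24} derive from the sign-pattern theorem of \citet{warren}. The third is the bound $O(\sqrt{\VC/m})$ on Rademacher complexity. It is needed without a logarithmic factor, and in that form it is proved by chaining over packing estimates \citep{dudley,haussler}.

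We use none of the three. A convexity argument and a variance computation take their place, followed by the inequality $\tr M\le\rank M$ for a stochastic matrix $M$.

\subsection{Further Related Work}

Each of our steps has a precedent. Lemma~\ref{lem:exact} adapts the known fact that a convex class which shatters a set with a margin can take prescribed values on it exactly; see \citet{sabato} and \citet{ashlagi}. Random projections that preserve most margin constraints, rather than all of them, are standard for halfspaces \citep{arriaga,blum}, and \citet{aclm} use a one-dimensional projection for triplets.

Multiplying polynomials together and comparing with the number of monomials is the method of \citet{rbg} for counting zero patterns. Our rank bound applies it where the patterns hold only approximately. The inequality between trace and rank is standard. Our use of it is modeled on the bound of \citet[Theorem~2.4]{nayak}, by which a low-dimensional quantum state cannot be decoded reliably into many messages. \citet{aaronson} used quantum coding bounds to control a fat-shattering dimension.

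The lower bound is a variant of the construction of \citet{aclm}, which builds on the one for halfspaces with margin in \citet{ahhm}.

\section{Technical Overview}

\begin{definition}[Shattering and VC dimension]
Triplets $(i_t,j_t,k_t)$, $t\in[m]$, are \emph{shattered} by a class $\cH$ if for each $y\in\{\pm1\}^m$ some $h\in\cH$ has $h(i_t,j_t,k_t)=y_t$ for all $t$. The largest size of a shattered set is $\VC(\cH)$.
\end{definition}

\subsection{Our approach: fewer parameters, most of the labels}

Take $\alpha\le 1$ for this overview. The logarithm in the Johnson--Lindenstrauss bound pays for preserving \emph{every} comparison. Preserving most of them takes only $q=O(1/\alpha^2)$ dimensions. So if $m$ triplets are shattered, each of the $2^m$ labelings can be approximately described by $N=nq$ real parameters. We want to conclude that $m=O(N)$. One could count sign patterns at this point with Warren's theorem, but a rank computation is enough.

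\subsection{Scores instead of signs}

Let $D$ and $S$ be the difference and the sum of the two squared distances in a triplet. A margin forces $|D|>\gamma S$ with $\gamma\approx\alpha$. We replace the sign of $D$ by the \emph{score}
\[
\rho=\frac{\gamma SD}{\gamma^2S^2+D^2}\in\Bigl[-\frac12,\frac12\Bigr],
\]
a rational function of constant degree. The score equals $\pm\frac12$ when $D=\pm\gamma S$, but it is small when $|D|$ is much larger than $\gamma S$. We therefore first mix the shattering embeddings so that $D=\pm\gamma S$ holds exactly (Lemma~\ref{lem:exact}). After projecting to $\R^q$, most scores are still close to $\pm\frac12$ (Lemma~\ref{lem:round}).

\subsection{Putting things together}

Given a labeling $y$, take its $q$-dimensional embedding and guess the labels independently, each with bias given by its score. The probabilities of the guesses form a $2^m\times2^m$ stochastic matrix. The guesses favor $y$, so the trace is at least $1.3^m$. Up to a scaling of the rows, the entries are polynomials of degree $4m$ in $N$ variables, so the rank is at most $\binom{4m+N}{N}$. These two bounds are incompatible when $m=25N$.

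\section{The Upper Bound of Theorem~\ref{th:main}}\label{sec:upper}

Since $(1+1/\alpha)^2\le4\max\{1/\alpha^2,1\}$, it suffices to prove the following.

\begin{theorem}\label{th:upper}
For all $n,d\ge 1$ and $\alpha>0$, we have $\VC(\cH(n,d,\alpha))\le425\,n(1+1/\alpha)^2$.
\end{theorem}

Set
\[
\gamma=\frac{\alpha}{1+\alpha},\qquad q=\lceil16/\gamma^2\rceil,\qquad N=nq,\qquad m=25N\le 425\,n/\gamma^2 .
\]
Subsets of shattered sets are shattered, so we may assume, toward a contradiction, that exactly $m$ triplets $(i_t,j_t,k_t)$ are shattered. For a map $\phi$ from $[n]$ to any Euclidean space, write
\[
A_t=\|\phi(i_t)-\phi(k_t)\|^2,\qquad B_t=\|\phi(i_t)-\phi(j_t)\|^2,\qquad D_t=A_t-B_t,\qquad S_t=A_t+B_t .
\]
The label $+1$ means $B_t<(1-\gamma)^2A_t$. This implies $(1+\gamma)B_t<(1-\gamma)A_t$, that is, $D_t>\gamma S_t$. The label $-1$ is symmetric. Hence for each $z\in\{\pm1\}^m$ there is an embedding $\phi_z$ with
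\begin{equation}\label{eq:margin}
z_tD_t(\phi_z)>\gamma S_t(\phi_z)>0\qquad\text{for all }t .
\end{equation}

\begin{lemma}[Exact margins]\label{lem:exact}
For each $y\in\{\pm1\}^m$ there is a map $\phi$ from $[n]$ to some Euclidean space such that $S_t(\phi)>0$ and $D_t(\phi)=y_t\gamma S_t(\phi)$ for all $t$.
\end{lemma}

\begin{proof}
Let $w_z\in\R^m$ have coordinates $D_t(\phi_z)-y_t\gamma S_t(\phi_z)$. By \eqref{eq:margin}, the sign vector of $w_z$ is $z$. No $c\in\R^m$ satisfies $\langle c,w_z\rangle>0$ for all $z$, because we can choose $z$ with every $c_tz_t\le0$. So the origin cannot be separated from the $w_z$, and it is a convex combination $\sum_z\lambda_zw_z$. Let $\phi(i)$ be the concatenation of the vectors $\sqrt{\lambda_z}\,\phi_z(i)$ over all $z$. Then $D_t(\phi)=\sum_z\lambda_zD_t(\phi_z)$ and $S_t(\phi)=\sum_z\lambda_zS_t(\phi_z)$, which gives both claims.
\end{proof}

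Whenever $S_t>0$, define the score $\rho_t=\gamma S_tD_t/(\gamma^2S_t^2+D_t^2)\in[-\frac12,\frac12]$.

\begin{lemma}[Rounding to $q$ dimensions]\label{lem:round}
For each $y\in\{\pm1\}^m$ there is a map $\psi_y:[n]\to\R^q$ such that $S_t(\psi_y)>0$ for all $t$ and $\sum_t y_t\rho_t(\psi_y)\ge3m/8$.
\end{lemma}

\begin{proof}
Take $\phi$ from Lemma~\ref{lem:exact} and let $\psi=G\phi$, where $G$ has $q$ rows and independent $\mathcal N(0,1/q)$ entries. Almost surely $S_t(\psi)>0$ for all $t$, so it suffices to show that $\E[y_t\rho_t(\psi)]\ge3/8$ for each $t$. Fix $t$, put $S=S_t(\phi)$, and consider the plane vectors
\[
v=\bigl(\gamma S_t(\phi),D_t(\phi)\bigr)=\gamma S\cdot(1,y_t),\qquad \hat v=\bigl(\gamma S_t(\psi),D_t(\psi)\bigr).
\]
For any vector $u$, the variable $\|Gu\|^2\sim\|u\|^2\chi^2_q/q$ has mean $\|u\|^2$ and standard deviation $\sqrt{2/q}\,\|u\|^2$. Standard deviation is subadditive, so $S_t(\psi)$ and $D_t(\psi)$ each have standard deviation at most $\sqrt{2/q}\,S$. Also $\E\hat v=v$. Thus $\E\|\hat v-v\|^2\le4S^2/q$.

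Let $\theta$ be the angle between $v$ and $\hat v$. Then
\[
\frac12-y_t\rho_t(\psi)=\frac{\bigl(D_t(\psi)-y_t\gamma S_t(\psi)\bigr)^2}{2\|\hat v\|^2}=\sin^2\theta\le\frac{\|\hat v-v\|^2}{\|v\|^2},
\]
where the inequality holds because $\|v\|\sin\theta$ is the distance from $v$ to the line spanned by $\hat v$. Since $\|v\|^2=2\gamma^2S^2$, the right side has expectation at most $2/(q\gamma^2)\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Define a matrix with rows and columns indexed by $\{\pm1\}^m$:
\[
M_{y,z}=\prod_{t=1}^m\frac{1+z_t\rho_t(\psi_y)}{2}.
\]
Its entries are positive and its rows sum to $1$, so all its eigenvalues have modulus at most $1$. Counted with multiplicity, at most $\rank M$ of them are nonzero. Hence $\tr M\le\rank M$.

\emph{The trace is large.} On $[-\frac12,\frac12]$ we have $1+x\ge\frac12\cdot3^{x+1/2}$, since the right side is convex and equality holds at both endpoints. By Lemma~\ref{lem:round}, each diagonal entry is at least $4^{-m}3^{7m/8}$. Therefore
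\[
\tr M\ge\bigl(3^{7/8}/2\bigr)^m>1.3^{25N}>700^N .
\]

\emph{The rank is small.} Multiply row $y$ by the positive number $\prod_t2(\gamma^2S_t^2+D_t^2)$, evaluated at $\psi_y$. The $(y,z)$ entry becomes $F_z(\psi_y)$, where
\[
F_z=\prod_{t=1}^m\bigl(\gamma^2S_t^2+D_t^2+z_t\gamma S_tD_t\bigr)
\]
is a polynomial of degree at most $4m$ in the $N$ coordinates of a map $[n]\to\R^q$. Each column is now a linear combination of the vectors $(\mu(\psi_y))_y$, where $\mu$ ranges over the monomials of degree at most $4m$. Therefore
\[
\rank M\le\binom{4m+N}{N}=\binom{101N}{N}\le(101e)^N<300^N .
\]
This contradicts $\tr M\le\rank M$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

As in \citet{aclm}, many anchors share a few landmarks placed on the coordinate axes. We put the landmarks in antipodal pairs, which removes the need to treat large margins separately.

\begin{theorem}
If $n\ge3$ and $\alpha\ge\max(n^{-1/2},d^{-1/2})$, then $\VC(\cH(n,d,\alpha))\ge\frac1{18}\max\{n/\alpha^2,n\}$.
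\end{theorem}

\begin{proof}
Let $r=\max\{1,\lfloor1/(3\alpha^2)\rfloor\}$ and $s=1/\sqrt r$. Then $r\le d$, $r\le n/3$, and $r\ge\frac16\max\{1/\alpha^2,1\}$. Choose $2r$ distinct landmarks $j_1,k_1,\dots,j_r,k_r\in[n]$, and call the other items anchors. We show that the triplets $(i,j_\ell,k_\ell)$, with $i$ an anchor and $\ell\in[r]$, are shattered. There are $(n-2r)r\ge nr/3$ of them, as required.

Given labels $y_{i\ell}\in\{\pm1\}$, use the standard basis of $\R^d$ to set
\[
\phi(j_\ell)=e_\ell,\qquad\phi(k_\ell)=-e_\ell,\qquad\phi(i)=s\sum_{\ell=1}^ry_{i\ell}\,e_\ell .
\]
All these are unit vectors, so
\[
\|\phi(i)-\phi(k_\ell)\|^2=2(1+sy_{i\ell}),\qquad\|\phi(i)-\phi(j_\ell)\|^2=2(1-sy_{i\ell}).
\]
Every triplet thus gets its label, provided that $(1+\alpha)^2(1-s)<1+s$. If $r=1$, the left side is $0$. If $r>1$, then $\alpha\le s$ and the left side is at most $(1+s)(1-s^2)<1+s$.

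Finally, the embeddings with a tie form the zero set of a nonzero polynomial. An arbitrarily small perturbation of $\phi$ therefore removes all ties and keeps the strict inequalities.
\end{proof}

\section*{Conclusion}

The optimal VC bound for contrastive learning with margin follows from comparing the trace and the rank of one matrix. The upper bound uses only that $A_t$ and $B_t$ are squared norms of fixed linear combinations of $\phi(1),\dots,\phi(n)$. It therefore holds with the same constant for any comparisons of that form, including the quadruplet comparisons mentioned by \citet{aclm}. We have not tried to optimize the constants.

\end{document}
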